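\documentclass[leqno,12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=30truemm]{geometry}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\numberwithin{equation}{section}

\newcommand{\X}{\mathscr{X}}
\newcommand{\Z}{\mathscr{Z}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\bar{\mathscr{D}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ac}{\widehat{c}}
\newcommand{\ach}{\widehat{\operatorname{ch}}}
\newcommand{\atd}{\widehat{\operatorname{Td}}}
\newcommand{\ACH}{\widehat{\operatorname{CH}}{}}

\begin{document}

\title[Analytic torsion and the BCOV invariant: a short proof]{Analytic torsion for holomorphic symplectic fourfolds with involution: a short proof of the comparison with the BCOV invariant}
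\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Imaike attached a holomorphic torsion invariant to a manifold of $K3^{[2]}$-type with antisymplectic involution. For Hilbert squares of 2-elementary K3 surfaces, under two conditions on the invariant lattice, Imaike proved that it is a constant multiple of the BCOV invariant of the crepant resolution of the quotient. We give a short proof of this theorem which uses no curvature equation and no degeneration. The invariant is essentially the BCOV torsion of the quotient orbifold, and the equivariant arithmetic Riemann-Roch theorem shows that a power of the ratio of the two invariants is the absolute value of an algebraic unit. The conditions on the lattice force this unit to be constant.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

This note concerns two holomorphic torsion invariants of a manifold of $K3^{[2]}$-type with antisymplectic involution. The first was constructed by Imaike in \cite{I1}, and its singularities were studied in \cite{I2}. The second is the BCOV invariant of an associated Calabi-Yau 4-fold. Imaike compared the two in \cite{I3}, and our purpose is to give a simpler proof of that comparison.

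The BCOV torsion of a compact K\"ahler manifold $(Z,\omega_Z)$ is the weighted product of analytic torsions
$$
\mathcal{T}_{BCOV}(Z,\omega_Z)=\prod_{p}\tau(\bar\Omega^p_Z)^{(-1)^pp}.
$$
It goes back to the work of Bershadsky-Cecotti-Ooguri-Vafa \cite{BCOV} on genus one mirror symmetry. For a Calabi-Yau manifold it can be normalized so as not to depend on $\omega_Z$. This was done by Fang-Lu-Yoshikawa \cite{FLY} for threefolds and by Eriksson-Freixas i Montplet-Mourougane \cite{EFM1} in general, and the result is the BCOV invariant $\tau_{BCOV}(Z)$.

\medskip

Consider a manifold $X$ of $K3^{[2]}$-type with holomorphic symplectic form $\eta$, and a holomorphic involution $\iota$ with $\iota^*\eta=-\eta$. Its fixed locus $F$ is a smooth surface, not necessarily connected \cite{Be}. The involution lifts to the blowup $\widetilde X$ of $X$ along $F$, and Camere-Garbagnati-Mongardi \cite[Theorem 3.6]{CGM} showed that $Z=\widetilde X/\iota$ is a Calabi-Yau 4-fold. Imaike's invariant $\tau(X,\iota)$ is a normalization of $\tau_\iota(\bar\Omega^1_X)\,\tau(\bar{\mathcal O}_F)^{-2}$, where $\tau_\iota$ denotes equivariant analytic torsion (see \S\ref{ss-inv}).

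Fix a primitive, hyperbolic and 2-elementary sublattice $M_0$ of the K3 lattice, and write $\Delta(M_0^\perp)$ for the set of vectors of square $-2$ in its orthogonal complement. A 2-elementary K3 surface of type $M_0$ is a K3 surface $Y$ with an antisymplectic involution $\sigma$ such that some marking carries $H^2(Y,\mathbb Z)^\sigma$ onto $M_0$. We write $(X_Y,\iota_Y)$ for the Hilbert square $(Y^{[2]},\sigma^{[2]})$ and $Z_Y$ for the associated Calabi-Yau 4-fold. The theorem to be reproved is \cite[Theorem 0.1]{I3}.

\begin{thm}[Theorem \ref{t-main}]\label{t-0-1}
Assume that $\rk M_0\leqq17$ and that $O(M_0^\perp)$ is transitive on $\Delta(M_0^\perp)$. Then, with a constant $C_{M_0}>0$ determined by $M_0$, every 2-elementary K3 surface $(Y,\sigma)$ of type $M_0$ satisfies
$$
\tau_{BCOV}(Z_Y)=C_{M_0}\,\tau(X_Y,\iota_Y).
$$
\end{thm}

The proof in \cite{I3} has three steps. First, the curvature equations of \cite{I1} and \cite{EFM1} are shown to agree, by a study of the individual Hodge bundles based on the isomorphism $\operatorname{Sym}^2H^2(X)\cong H^4(X)$ and on the value of $\chi(F)$. Second, the logarithm of the ratio of the invariants is shown to have logarithmic singularities. This requires equivariant normal crossing models and the asymptotic theorems of \cite{I2} and \cite{EFM1}. Third, the residue theorem and the extension of pluriharmonic functions are applied on the Baily-Borel compactification.

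We replace the first two steps by the following statement, which needs no hypothesis on the lattice.

\begin{thm}[Theorem \ref{t-unit}]\label{t-0-2}
For a smooth projective family $(X_s,\iota_s)_{s\in S}$ of manifolds of $K3^{[2]}$-type with antisymplectic involution over a smooth connected affine variety, there are an integer $m>0$ and a nowhere vanishing regular function $\psi$ on $S$ such that
$$
\bigl(\tau_{BCOV}(Z_s)/\tau(X_s,\iota_s)\bigr)^m=|\psi(s)|^2 .
$$
\end{thm}

Since $\psi$ is algebraic, the third step reduces to the constancy of regular functions on a projective variety.

The observation behind Theorem \ref{t-0-2} is that $\tau_\iota(\bar\Omega^1_X)\tau(\bar{\mathcal O}_F)^{-2}$ is the BCOV torsion of the orbifold $X/\iota$, with its twisted sector $F$ included. Once it is written in this form, a single formula for characteristic classes covers all the terms, and the comparison with $Z$ comes down to the identity $2\chi(Z)=\chi(X)+3\chi(F)$. No Hodge number or Euler number has to be known. Because the computation takes place in the arithmetic Chow ring, it produces the algebraic function $\psi$ directly, and singular fibers never appear. The main external input is the general equivariant arithmetic Riemann-Roch theorem, a deep result which we need only in degree one, for smooth morphisms and modulo constants. From \cite{I1} and \cite{EFM1} we take only the fact that the two invariants are well defined.

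Several ideas come from earlier work. Maillot-R\"ossler applied the arithmetic Lefschetz formula to Yoshikawa's invariant of 2-elementary K3 surfaces \cite{MR1}, and the arithmetic Riemann-Roch theorem to the BCOV torsions of birational threefolds \cite{MR2}. Eriksson-Freixas i Montplet-Mourougane \cite[Theorem 2.3]{EFM2} used the latter theorem to express $\tau_{BCOV}$ through $L^2$-norms and a rational function; our treatment of the terms coming from $Z$ is theirs. BCOV invariants of Calabi-Yau orbifolds were introduced in dimension three by Yoshikawa \cite{Y3}. The two hypotheses of Theorem \ref{t-0-1} play the same role here as in \cite{I3}.

\medskip

In \cite[\S3]{I3}, Theorem \ref{t-0-1} is combined with \cite{I2} and with formulas of Yoshikawa to express $\tau_{BCOV}(Z_Y)$ by Borcherds products, for instance when $Y/\sigma$ is an Enriques surface. That deduction is unchanged and we do not repeat it.

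Section 1 collects the definitions and the general facts that we use. Section 2 contains the proofs of Theorems \ref{t-0-2} and \ref{t-0-1}.

\section{Preliminary}

\subsection{Equivariant analytic torsion}

Let $(V,\omega)$ be a compact K\"ahler manifold of pure dimension $n$, and $g$ a holomorphic isometry with $g^2=1$. We allow $g=1$. Write $E_{p,q}(\nu)$ for the $\nu$-eigenspace of $(\bar\partial+\bar\partial^*)^2$ on $(p,q)$-forms. The series $\zeta_{p,q,g}(z)=\sum_{\nu>0}\nu^{-z}\operatorname{Tr}(g|E_{p,q}(\nu))$ has a meromorphic continuation which is regular at $0$, and one sets
$$
\tau_g(\bar\Omega^p_V)=\exp\Bigl\{-\sum_q(-1)^qq\,\zeta'_{p,q,g}(0)\Bigr\},\qquad \tau(\bar\Omega^p_V)=\tau_1(\bar\Omega^p_V).
$$
In a smooth family of K\"ahler manifolds with involution these numbers vary smoothly, since the kernels of the Laplacians have constant dimension.

\begin{lem}\label{l-dual}
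If $n$ is even, then $\tau_g(\bar\Omega_V^{n-p})=\tau_g(\bar\Omega_V^p)^{-1}$.
\end{lem}

\begin{proof}
The conjugate-linear Hodge star commutes with $g$ and with the Laplacian, and the traces of $g$ are real. Thus $\zeta_{n-p,n-q,g}=\zeta_{p,q,g}$. Also $\sum_q(-1)^q\zeta_{p,q,g}=0$, because $(E_{p,\bullet}(\nu),\bar\partial)$ is exact for $\nu>0$. Hence
\[
\sum_q(-1)^qq\,\zeta_{n-p,q,g}=\sum_q(-1)^q(n-q)\zeta_{p,q,g}=-\sum_q(-1)^qq\,\zeta_{p,q,g}.\qedhere
\]
\end{proof}

\subsection{The invariants $\tau$ and $\tau_{BCOV}$}\label{ss-inv}

We denote by $\vol(V)$ the product of the volumes of the components of $V$, and by $\vol_{L^2}H^k(V,\mathbb Z)$ the $L^2$ Gram determinant of a basis of $H^k(V,\mathbb Z)$ modulo torsion.

Let $X$, $\iota$, $F$, $Z$ be as in the introduction. Give $X$ an $\iota$-invariant Ricci-flat K\"ahler form of volume $1$, give $F$ its restriction, and give $Z$ a Ricci-flat K\"ahler form $\omega_Z$ of volume $1$. For such metrics the definitions of the two invariants read
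\begin{align}
\tau(X,\iota)&=\tau_\iota(\bar\Omega^1_X)\,\tau(\bar{\mathcal O}_F)^{-2}\,\vol(F)^{-2}\,\vol_{L^2}H^1(F,\mathbb Z),\label{e-tau}\\
\tau_{BCOV}(Z)&=\mathcal T_{BCOV}(Z,\omega_Z)\prod_k\bigl(\vol_{L^2}H^k(Z,\mathbb Z)\bigr)^{(-1)^kk/2}.\label{e-bcov}
\end{align}
They do not depend on the metrics chosen (\cite[Theorem 3.14]{I1}, \cite[Proposition 5.8]{EFM1}). The first is also written $\tau_{M,\mathcal K}(X,\iota)$ in \cite{I3}.

\subsection{The $L^2$-metric on Hodge bundles}

A K\"ahler fibration is a proper holomorphic submersion $\pi:\V\to S$ together with a closed real $(1,1)$-form $\omega$ on $\V$ which is positive on the fibers $V_s$. We take $S$ connected and the fibers of pure dimension $n$. The bundles $H^{p,q}(\V)=R^q\pi_*\Omega^p_{\V/S}$ always carry their $L^2$-metrics. As $\omega$ is closed, its class on the fibers is flat and $\vol(V_s)$ is constant.

\begin{dfn}
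Let $H=\bigoplus_{p+q=k}H^{p,q}$ be a variation of Hodge structure on $S$, and let $C$ act by $(-1)^q$ on $H^{p,q}$. A hermitian metric $\langle\ ,\ \rangle$ on $H$ is a Hodge metric if the $H^{p,q}$ are mutually orthogonal and the form $Q(\alpha,\beta)=\langle C\alpha,\beta\rangle$ is flat.
\end{dfn}

The next two lemmas are standard; for the covolume, compare \cite{EFM1}.

\begin{lem}\label{l-hodge}
For a K\"ahler fibration, the $L^2$-metric on $R^k\pi_*\C$ is a Hodge metric, and $\vol_{L^2}H^k(V_s,\mathbb Z)$ is independent of $s$.
\end{lem}

\begin{proof}
Let $\alpha=\sum_r\omega^r\alpha_r$ and $\beta=\sum_r\omega^r\beta_r$ be Lefschetz decompositions. Weil's formula for the Hodge star \cite[Proposition 6.29]{V} gives
$$
Q(\alpha,\beta)=\sum_r c_{n,k,r}\int_{V_s}\alpha_r\wedge\bar\beta_r\wedge\omega^{n-k+2r}
$$
with universal constants $c_{n,k,r}$. This form is flat because $[\omega]$ is flat. Since $\det C=\pm1$, the Gram determinant of an integral basis $(e_i)$ equals $|\det Q(e_i,e_j)|$, which is constant.
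\end{proof}

\begin{lem}\label{l-two}
Two Hodge metrics on $H$ induce metrics on $\det H^{p,q}$ whose ratio is constant.
\end{lem}

\begin{proof}
The two flat forms are related by $Q_2(\alpha,\beta)=Q_1(A\alpha,\beta)$, where $A$ is a flat endomorphism. In particular the eigenvalues of $A$ are constant. If $\alpha\in H^{p,q}$, then $A\alpha$ is $Q_1$-orthogonal to the other summands, so it lies in $H^{p,q}$. The ratio in question is $\det(A|H^{p,q})$. It is continuous, and it takes finitely many values because it is a product of eigenvalues of $A$.
\end{proof}

\subsection{The equivariant arithmetic Riemann-Roch theorem}\label{ss-arr}

We view $\C$ as an arithmetic ring, with the identity and complex conjugation as embeddings. A smooth quasi-projective complex variety $W$ then has a graded arithmetic Chow ring $\ACH^*(W)$, which we always tensor with $\mathbb Q$. We need the following properties \cite{GS1}, \cite{GS2}.
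\begin{enumerate}
\item Algebraic vector bundles with smooth hermitian metrics have Chern classes $\ac_i\in\ACH^i(W)$, compatible with pullback. The classes of duals, orthogonal sums, tensor products and exterior powers are given by the usual formulas in formal Chern roots.
\item The class $\ac_1$ identifies $\widehat{\operatorname{Pic}}(W)\otimes\mathbb Q$ with $\ACH^1(W)$. Here $\widehat{\operatorname{Pic}}(W)$ is the group of hermitian algebraic line bundles modulo algebraic isomorphisms which are isometries.
\item A smooth projective morphism $\pi$ of relative dimension $n$ has a push-forward $\pi_*$ of degree $-n$ satisfying the projection formula. It sends the class $\ac_n$ of the relative tangent bundle to the Euler number of the fiber.
\end{enumerate}

Let $S$ be a smooth connected affine variety. For a smooth real function $\varphi$ on $S$, let $a(\varphi)\in\ACH^1(S)$ be the class of $\mathcal O_S$ with the metric $\|1\|^2=e^{-\varphi}$. We write $x\equiv y$ if $x-y=a(c)$ for a constant $c$. By (2),
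\begin{equation}\label{e-unit}
a(\varphi)\equiv0\ \Longrightarrow\ m\varphi=\log|\psi|^2\ \text{ for some integer $m>0$ and some }\psi\in\mathcal O(S)^\times,
\end{equation}
where $\mathcal O(S)$ is the ring of regular algebraic functions. The constant $c$ has been absorbed in $\psi$.

Now let $\pi:\V\to S$ be a smooth projective morphism, let $g$ be an automorphism of $\V$ over $S$ with $g^2=1$, and let $\omega$ be a $g$-invariant form making $\pi$ a K\"ahler fibration. The fixed locus $\V^g$ is smooth over $S$; we assume that it has pure relative dimension $d$. Along $\V^g$, the bundle $T\V/S$ is the orthogonal sum of its $(+1)$-eigenbundle $T=T\V^g/S$ and its $(-1)$-eigenbundle $N$. Let $x_1,\dots,x_d$ and $y_1,\dots,y_{n-d}$ be their formal Chern roots. With subscripts $\pm$ denoting the eigenbundles of $g$, define classes on $\V^g$ by
$$
\atd_g=\prod_i\frac{x_i}{1-e^{-x_i}}\prod_j\frac1{1+e^{-y_j}},\qquad
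\ach_g(E)=\ach\bigl((E|_{\V^g})_+\bigr)-\ach\bigl((E|_{\V^g})_-\bigr).
$$
The equivariant determinant of the cohomology of $\Omega^p_{\V/S}$, with its Quillen metric, has the class
\begin{equation}\label{e-lambda}
\lambda^p_g(\V)=\sum_q(-1)^q\bigl\{\ac_1(H^{p,q}(\V)_+)-\ac_1(H^{p,q}(\V)_-)\bigr\}-a\bigl(\log\tau_g(\bar\Omega^p_{V_s})\bigr).
\end{equation}

\begin{thm}[Gillet-Soul\'e, K\"ohler-Roessler, Tang]\label{t-arr}
In $\ACH^1(S)$ one has
$$
\lambda^p_g(\V)\equiv\pi_*\bigl[\atd_g\cdot\ach_g(\Omega^p_{\V/S})\bigr]^{(d+1)},
$$
where $[\ \cdot\ ]^{(d+1)}$ is the component of degree $d+1$ and $\pi_*$ is the push-forward from $\V^g$.
\end{thm}

\begin{proof}
This is the degree one part, for the group $\mu_2$, of the equivariant arithmetic Grothendieck-Riemann-Roch formula as stated in \cite[\S6]{MR3}. For the proofs see \cite{GS3} when $g=1$, and \cite{KR}, \cite{T}, \cite{GRS} in general. The formula contains one more term, the fiber integral of a characteristic class involving the $R$-genus. In degree one this term is a constant function on $S$, so it disappears modulo $\equiv$. The same holds for the effect of the constant factors by which normalizations of the metrics differ.
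\end{proof}

\subsection{The moduli space of 2-elementary K3 surfaces}\label{ss-mod}

Put
$$
\Omega=\{[\eta]\in\mathbb P(M_0^\perp\otimes\C)\,;\ (\eta,\eta)=0,\ (\eta,\bar\eta)>0\},\qquad\M=\Omega/O(M_0^\perp).
$$
Then $\M$ is an irreducible variety of dimension $20-\rk M_0$. Its Baily-Borel compactification $\M^*$ is normal and projective, and $\dim(\M^*\setminus\M)\leqq1$ \cite{BB}. The hyperplane sections $H_\delta=\Omega\cap\delta^\perp$, for $\delta\in\Delta(M_0^\perp)$, project onto an algebraic divisor $\D\subset\M$. Through the period map, $\M^\circ=\M\setminus\D$ is the coarse moduli space of 2-elementary K3 surfaces of type $M_0$; see \cite[Theorem 1.8]{Y1} and \cite{Y2}. By the local Torelli theorem, every point of $\Omega$ above $\M^\circ$ has a neighborhood carrying a polarized family of such surfaces whose period map is the inclusion.

\section{Comparison between $\tau$ and $\tau_{BCOV}$}

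We first compare the two invariants in an algebraic family, and then descend to the moduli space.

\subsection{The two invariants in an algebraic family}\label{ss-fam}

Let $S$ be a smooth connected affine variety, and let $f:(\X,\iota)\to S$ be a smooth projective family of manifolds of $K3^{[2]}$-type with antisymplectic involution. Let $\F$ be the fixed locus of $\iota$, let $\widetilde\X$ be the blowup of $\X$ along $\F$, and put $\Z=\widetilde\X/\iota$. All three are smooth and projective over $S$. We write $X$, $F$, $\widetilde X$, $Z$ for the fibers over a variable point of $S$.

\begin{thm}\label{t-unit}
The function $u=\tau_{BCOV}(Z)/\tau(X,\iota)$ on $S$ satisfies $u^m=|\psi|^2$ for some integer $m>0$ and some $\psi\in\mathcal O(S)^\times$.
\end{thm}

We fix the metrics as follows. Let $\omega_0$ be an $\iota$-invariant, fiberwise positive curvature form of a relatively ample line bundle on $\X$. By Yau's theorem there is a unique function $\phi$ on $\X$ such that $\omega_0+dd^c\phi$ is a Ricci-flat K\"ahler form on each fiber and $\int_X\phi\,\omega_0^4=0$. It is smooth by the implicit function theorem and $\iota$-invariant by uniqueness. A constant multiple of $\omega_0+dd^c\phi$ therefore makes $\X$ a K\"ahler fibration with Ricci-flat fibers of volume $1$. We restrict this form to $\F$, and we make $\Z$ a K\"ahler fibration with Ricci-flat fibers of volume $1$ in the same way. No relation between the polarizations of $\X$ and $\Z$ is required.

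\subsection{Proof of Theorem \ref{t-unit}}

We treat in turn the three ingredients of Theorem \ref{t-arr}: the torsions, the Hodge bundles and the characteristic classes. Define the orbifold BCOV torsion by
$$
\log\mathcal T_{orb}=\sum_p(-1)^pp\,\Bigl\{\tfrac12\log\tau(\bar\Omega^p_X)+\tfrac12\log\tau_\iota(\bar\Omega^p_X)-\log\tau(\bar\Omega^{p-1}_F)\Bigr\}.
$$

\begin{lem}\label{l-orb}
We have $\mathcal T_{orb}=\tau_\iota(\bar\Omega^1_X)\,\tau(\bar{\mathcal O}_F)^{-2}$. Consequently $u$ is a constant multiple of $\mathcal T_{BCOV}(Z,\omega_Z)/\mathcal T_{orb}$.
\end{lem}

\begin{proof}
For $g\in\{1,\iota\}$, Lemma \ref{l-dual} gives
\begin{align*}
\sum_p(-1)^pp\log\tau_g(\bar\Omega^p_X)&=2\log\tau_g(\bar\Omega^1_X)-4\log\tau_g(\bar{\mathcal O}_X),\\
\sum_p(-1)^pp\log\tau(\bar\Omega^{p-1}_F)&=2\log\tau(\bar{\mathcal O}_F).
\end{align*}
Since $X$ is Ricci-flat, $\eta$ is parallel. So the isomorphisms $\eta^2:\mathcal O_X\to\Omega^4_X$ and $\eta\wedge:\Omega^1_X\to\Omega^3_X$ are parallel, and they intertwine the Laplacians. The first one also commutes with $\iota$. Thus $\tau_g(\bar{\mathcal O}_X)=\tau_g(\bar\Omega^4_X)$ and $\tau(\bar\Omega^1_X)=\tau(\bar\Omega^3_X)$, and by Lemma \ref{l-dual} all these numbers equal $1$. This proves the formula. The remaining factors in \eqref{e-tau} and \eqref{e-bcov} are $\vol(F)$ and the covolumes, which are constant on $S$ (Lemma \ref{l-hodge}).
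\end{proof}

\begin{lem}\label{l-mckay}
For all $p$ and $q$,
$$
\ac_1(H^{p,q}(\Z))\equiv\ac_1(H^{p,q}(\X)_+)+\ac_1(H^{p-1,q-1}(\F)).
$$
\end{lem}

\begin{proof}
Pullback identifies $H^k(Z,\C)$ with $H^k(\widetilde X,\C)_+$, and $\iota$ acts trivially on the exceptional divisor. As in \cite[proof of Theorem 4.1]{CGM}, the blowup formula \cite[Theorem 7.31]{V} therefore gives a flat isomorphism
$$
H^k(Z,\C)\cong H^k(X,\C)_+\oplus H^{k-2}(F,\C),
$$
under which $H^{p,q}(\Z)\cong H^{p,q}(\X)_+\oplus H^{p-1,q-1}(\F)$. The latter isomorphism is algebraic, as it is made of pullbacks and a Gysin map along algebraic morphisms. By Lemma \ref{l-hodge}, the $L^2$-metric of $Z$ is a Hodge metric. So is the orthogonal sum of the $L^2$-metrics of $X$ and $F$, whose flat form is $Q_X\oplus(-Q_F)$. Now apply Lemma \ref{l-two}.
\end{proof}

For $(\V,g)$ as in \S\ref{ss-arr}, put $\beta_g(\V)=\sum_p(-1)^pp\,\lambda^p_g(\V)$. When $g=1$, the next computation is that of \cite{BCOV} and \cite{EFM2}.

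\begin{lem}\label{l-rr}
We have $\sum_p(-1)^p\lambda^p_g(\V)\equiv0$ and
$$
\beta_g(\V)\equiv-\pi_*\Bigl[\ac_d(T)\Bigl(\frac{\ac_1(T)}{12}+\frac{\ac_1(N)}4\Bigr)\Bigr].
$$
\end{lem}

\begin{proof}
Consider the polynomial
$$
P(z)=\atd_g\cdot\sum_p(-z)^p\,\ach_g(\Omega^p_{\V/S})=\prod_i\frac{x_i(1-ze^{-x_i})}{1-e^{-x_i}}\prod_j\frac{1+ze^{-y_j}}{1+e^{-y_j}}.
$$
By Theorem \ref{t-arr}, the two sums are congruent to $\pi_*[P(1)]^{(d+1)}$ and $\pi_*[P'(1)]^{(d+1)}$. Now $P(1)=x_1\cdots x_d$ has degree $d$, and
$$
P'(1)=x_1\cdots x_d\Bigl(\sum_j\frac1{e^{y_j}+1}-\sum_i\frac1{e^{x_i}-1}\Bigr).
$$
The linear terms of $1/(e^y+1)$ and $1/(e^x-1)$ are $-y/4$ and $x/12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-unit}]
We compute in two ways the class
$$
\xi=\sum_p(-1)^pp\,\Bigl\{\lambda^p_1(\Z)-\tfrac12\lambda^p_1(\X)-\tfrac12\lambda^p_\iota(\X)+\lambda^{p-1}_1(\F)\Bigr\}.
$$
First insert the definition \eqref{e-lambda}. For each $p$, the Hodge bundles contribute to the braces the sum
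$$
\sum_q(-1)^q\bigl\{\ac_1(H^{p,q}(\Z))-\ac_1(H^{p,q}(\X)_+)-\ac_1(H^{p-1,q-1}(\F))\bigr\},
$$
which is $\equiv0$ by Lemma \ref{l-mckay}. Only the torsions remain, and Lemma \ref{l-orb} gives
\begin{equation}\label{e-xi}
\xi\equiv-a(\log u).
\end{equation}

Next we use Lemma \ref{l-rr}. Its first assertion, applied to $\F$, shows that
$$
\xi\equiv\beta_1(\Z)-\tfrac12\beta_1(\X)-\bigl\{\tfrac12\beta_\iota(\X)+\beta_1(\F)\bigr\}.
$$
Put $\kappa=\ac_1(H^{4,0}(\X))$. On a Ricci-flat fiber of volume $1$, the pointwise norm of a holomorphic $4$-form is constant and equals its $L^2$-norm. Hence $f^*H^{4,0}(\X)\to K_{\X/S}$ is an isometry, and $\ac_1(T\X/S)=-f^*\kappa$. The same argument applies to $\Z$, and $\ac_1(H^{4,0}(\Z))\equiv\kappa$ by Lemma \ref{l-mckay}, since $\eta^2$ is $\iota$-invariant. So Lemma \ref{l-rr} and the projection formula give
$$
\beta_1(\Z)\equiv\frac{\chi(Z)}{12}\kappa,\qquad\beta_1(\X)\equiv\frac{\chi(X)}{12}\kappa.
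$$
On $\F$, with $T=T\F/S$ and $N$ the normal bundle in $\X$, we have $\ac_1(T)+\ac_1(N)=-f^*\kappa$. Lemma \ref{l-rr} for $(\X,\iota)$ and for $(\F,1)$ thus gives
$$
\tfrac12\beta_\iota(\X)+\beta_1(\F)\equiv-(f|_\F)_*\Bigl[\ac_2(T)\Bigl(\frac{\ac_1(T)}{24}+\frac{\ac_1(N)}8+\frac{\ac_1(T)}{12}\Bigr)\Bigr]=\frac{\chi(F)}8\kappa.
$$
Altogether,
$$
\xi\equiv\frac{2\chi(Z)-\chi(X)-3\chi(F)}{24}\,\kappa.
$$
Finally, $Z$ is the disjoint union of the free quotient $(X\setminus F)/\iota$ and a $\mathbb P^1$-bundle over $F$. Therefore $\chi(Z)=\frac12(\chi(X)-\chi(F))+2\chi(F)$, and $\xi\equiv0$. The theorem follows from \eqref{e-xi} and \eqref{e-unit}.
\end{proof}

\subsection{The BCOV invariant of $Z_Y$}

With the notation of \S\ref{ss-mod}, we now regard
$$
u(Y,\sigma)=\tau_{BCOV}(Z_Y)/\tau(X_Y,\iota_Y)
$$
as a positive function on $\M^\circ$. It is continuous. Indeed, the construction of the metrics in \S\ref{ss-fam} applies to the Hilbert squares of the local families of \S\ref{ss-mod}, and then every factor of \eqref{e-tau} and \eqref{e-bcov} varies smoothly.

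\begin{prop}\label{p-descent}
For every $M_0$ there are an integer $m>0$ and a nowhere vanishing regular function $\Psi$ on $\M^\circ$ such that $u^m=|\Psi|^2$.
\end{prop}

\begin{proof}
Every $(Y,\sigma)$ embeds in a projective space so that $\sigma$ is induced by a diagonal matrix with entries $\pm1$. Stratify the fixed loci of these matrices in the Hilbert schemes. This yields countably many smooth projective families of 2-elementary K3 surfaces of type $M_0$, over smooth connected varieties, in which every $(Y,\sigma)$ occurs. After finite \'etale base changes, which provide level structures, their period maps are algebraic by Borel's theorem \cite{Bo}. One of these maps is dominant, because $\M^\circ$ is not a countable union of proper subvarieties. Restricting that family to a suitable locally closed subvariety, we obtain a family over a smooth connected affine variety $S$ whose period map $\varpi$ is finite and \'etale onto a dense Zariski open subset $U\subset\M^\circ$.

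Theorem \ref{t-unit}, applied to the relative Hilbert square, gives $(u\circ\varpi)^{m_0}=|\psi|^2$ with $m_0>0$ and $\psi\in\mathcal O(S)^\times$. The norm $\Psi(x)=\prod_{\varpi(s)=x}\psi(s)$ is regular on $U$ and satisfies $|\Psi|^2=u^m$, where $m=m_0\deg\varpi$. Since $u$ is continuous and positive on the normal variety $\M^\circ$, the rational functions $\Psi$ and $1/\Psi$ are regular on all of $\M^\circ$, and the identity holds there.
\end{proof}

In the body of \cite{I3}, the condition on the roots is expressed as the irreducibility of $\D$. We allow either form.

\begin{thm}\label{t-main}
Let $\rk M_0\leqq17$. Assume that $\D$ is irreducible, or that $O(M_0^\perp)$ is transitive on $\Delta(M_0^\perp)$. Then $u$ is a positive constant $C_{M_0}$. That is, every 2-elementary K3 surface $(Y,\sigma)$ of type $M_0$ satisfies
$$
\tau_{BCOV}(Z_Y)=C_{M_0}\,\tau(X_Y,\iota_Y).
$$
\end{thm}

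\begin{proof}
View the function $\Psi$ of Proposition \ref{p-descent} as a rational function on $\M^*$. As $\dim\M^*\geqq3$, the boundary $\M^*\setminus\M$ contains no divisor. Hence the divisor of $\Psi$ is supported on the closure of $\D$. If $\D$ is irreducible, then one of $\Psi$ and $1/\Psi$ has no pole. It is then regular on the normal projective variety $\M^*$, so it is constant, and so is $u$.

If the roots form one orbit, then $\D$ is the image of a single $H_\delta$. The manifold $H_\delta$ has two connected components, which are exchanged by $[\eta]\mapsto[\bar\eta]$. Thus complex conjugation permutes the irreducible components of $\D$ transitively. It also preserves $u$. Indeed, it replaces $Y$, $X_Y$ and $Z_Y$ by their complex conjugate manifolds, which changes none of the spectra, traces and volumes in \eqref{e-tau} and \eqref{e-bcov}. So if $\Psi$ has a pole along one component of $\D$, it has a pole along every component. Again one of $\Psi$ and $1/\Psi$ has no pole, and $u$ is constant.
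\end{proof}

\end{document}
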